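\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ww}{\wedge}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\mathrm{lk}}

\title[Integrable primitives and linking numbers]
{Integrable primitives and linking numbers of measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kotschick and Vogel~\cite{KV}
that the average asymptotic linking number of a divergence-free vector
field with a null-homologous measured foliation of codimension two is an
integral of Hopf type. Convolution takes the place of the Green's operator
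and its singular kernel, and flow lines are closed by two geodesics meeting
at a single base point. The proof applies to every null-homologous current
of codimension two and finite mass.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Hopf invariant of two divergence-free vector fields on a homology
three-sphere is defined by integrating differential forms. By a theorem of
Arnold~\cite{A,AK}, it also measures how much their flow lines link on
average. Flow lines are rarely closed, so the statement involves a choice of
``short paths'' joining their ends, and one has to show that these paths
contribute nothing in the limit. Vogel~\cite{V} did this for arbitrary vector
fields by working with convergence in $L^1$. Kotschick and Vogel~\cite{KV}
then extended the theorem to higher dimensions, replacing one of the vector
fields by a codimension two foliation with an invariant transverse measure.
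They attribute an argument for smooth measures to Khesin; see
also~\cite{Kh}. Later work treats multivector fields by path
integrals~\cite{GS}, and actions of $\R^k$ on convex domains~\cite{LS}.

For arbitrary transverse measures, the only proof we know is that
of~\cite{KV}. It has two technical parts. In the first, a singular linking
form on $M\times M$ is built from the Green's operator, and the
Ruelle--Sullivan cycle is extended to such double forms in order to produce
an integrable one-form on $M$. In the second, short paths are assembled from
a covering by balls, a base point in each ball, and a network of connecting
paths, all chosen generically with the help of an estimate on the pole of the
linking form. The mean ergodic theorem then finishes the proof.

We keep the plan of Kotschick and Vogel, and their last step, but replace
each technical part by an elementary averaging argument. All that matters
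about the one-form is that it is an integrable primitive of the
Ruelle--Sullivan cycle. Such a primitive can be found by averaging Cartan's
formula over translations. For the short paths its integrability is enough,
because almost every point of $M$ can then serve as the only base point. No
Hodge theory, double forms or estimates of poles are needed.

In section~\ref{s:prelim} we construct the primitive. The operators used
there are a standard variant of de~Rham's regularisation~\cite[\S 15]{deR}.
In section~\ref{s:measures} we construct the short paths and prove the
theorem. The estimate behind this is a crude form of the segment inequality
of Cheeger and Colding~\cite{ChC}, which we deduce from Liouville's theorem;
averaging over the geodesic flow in this way is familiar from
Colding's work~\cite{Co}. Orbits have been closed through fixed points
before, by Gambaudo and Ghys~\cite{GG} for surface diffeomorphisms and by
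Lizarbe and Schweitzer~\cite{LS} in convex domains.

Section~\ref{s:duals} is a complement to the proof. It identifies the line
integrals of any primitive with the linking numbers defined by Poincar\'e
dual forms, and shows that the choice of primitive is immaterial.

\section{Preliminaries}\label{s:prelim}

Throughout, $M$ is a smooth closed connected oriented manifold of dimension
$n\geq 3$. We embed it in some $\R^m$, and use the induced metric to define
the volume element $dx$, the arc length $d\ell$, and the norms
$\|\cdot\|_1$ and $\|\cdot\|_\infty$. The letter $K$ stands for constants
which may change from line to line, but which depend neither on the form or
function being estimated nor on the parameter $\eps$ below.

Let $\FF$ be an oriented foliation of codimension two and $\nu$ a
holonomy-invariant transverse measure, finite on compact transversals. Take a
finite partition of unity $\chi_i$ subordinate to foliation charts with
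transversals $T_i$ and plaques $P_i(\tau)$, $\tau\in T_i$. The
Ruelle--Sullivan cycle~\cite{RS} is the closed current $C=C(\FF,\nu)$ given by
$$
C(\omega)=\sum_i\int_{T_i}\Big(\int_{P_i(\tau)}\chi_i\,\omega\Big)\,d\nu(\tau)\ ,
\qquad \omega\in\Omega^{n-2}(M)\ .
$$
We assume that it is null-homologous. Only two of its properties will be used:
\begin{equation}\label{e:C}
|C(\omega)|\leq K\|\omega\|_\infty\ ,\qquad\text{and}\qquad
C(\omega)=0\ \text{ if }\ d\omega=0\ .
\end{equation}
The first is clear from the formula, and the second restates our assumption.

\begin{defn}\label{d:primitive}
An {\em integrable primitive} of $C$ is a Borel measurable one-form $\theta$,
defined at every point of $M$, such that $\|\theta\|_1<\infty$ and
\begin{equation}\label{e:primitive}
\int_M\theta\ww d\omega=C(\omega)\qquad
\text{for all }\omega\in\Omega^{n-2}(M)\ .
\end{equation}
\end{defn}

If $\nu$ is given by a smooth two-form $\beta$, so that
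$C(\omega)=\int_M\omega\ww\beta$, then any smooth $\theta$ with
$d\theta=\beta$ will do. In general we smooth $C$ first.

Let $r\colon U\to M$ be the projection of a tubular neighbourhood of $M$ in
$\R^m$, and put $j_u(x)=x+u$ for $x\in M$ and $u\in\R^m$. Fix a closed ball
$B\subset\R^m$ about the origin, so small that for every $u\in B$ the map
$j_u$ takes $M$ into $U$ and $r\circ j_u$ is a diffeomorphism of $M$. Let $k$
be a smooth probability density with support in $B$. For $0\leq\eps\leq 1$
and a form $\omega$ on $M$, set
$$
R_\eps\omega=\int_B j_{\eps u}^*(r^*\omega)\,k(u)\,du\ ,\qquad
A_\eps\omega=\int_B j_{\eps u}^*(i_u r^*\omega)\,k(u)\,du\ .
$$
Then $R_0$ is the identity, $R_\eps$ commutes with $d$, and
$\|A_\eps\omega\|_\infty\leq K\|\omega\|_\infty$. Cartan's formula
$L_u=di_u+i_ud$ for the constant vector field $u$ gives
\begin{equation}\label{e:homotopy}
R_\eps\omega-\omega=\int_0^\eps(dA_s\omega+A_sd\omega)\,ds\ .
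\end{equation}

\begin{lem}\label{l:smooth}
Let $T$ be a linear functional on $\Omega^p(M)$ which is bounded for the norm
$\|\cdot\|_\infty$. Then there are smooth forms $a_\eps$ and $b_\eps$,
depending smoothly on $\eps\in(0,1]$, such that
$$
T(R_\eps\omega)=\int_M b_\eps\ww\omega\ ,\qquad
T(A_\eps\eta)=\int_M a_\eps\ww\eta
$$
for all $\omega\in\Omega^p(M)$ and $\eta\in\Omega^{p+1}(M)$.
\end{lem}
\begin{proof}
Write $r^*\omega=\sum_I f_I\,dz_I$ in the coordinates of $\R^m$. The
substitution $z=x+\eps u$ gives
\begin{equation}\label{e:convolution}
(R_\eps\omega)(x)=\sum_I\int_U f_I(z)\,
\Big[\eps^{-m}\,k\Big(\frac{z-x}{\eps}\Big)\,dz_I|_{T_xM}\Big]\,dz\ .
\end{equation}
The bracket is a smooth form in $x\in M$. It depends smoothly on $(z,\eps)$
and vanishes unless $z\in M+B$. Applying $T$ under the integral sign we get
$$
T(R_\eps\omega)=\sum_I\int_U f_I(z)\,c_I(z,\eps)\,dz
=\int_U\Phi_\eps\ww r^*\omega\ ,
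$$
where the functions $c_I$, and hence the forms $\Phi_\eps$, are smooth,
independent of $\omega$, and supported in the compact set $M+B$. Integrating
$\Phi_\eps$ along the fibres of $r$ yields $b_\eps$. The argument for
$A_\eps$ is the same, with $i_{(z-x)/\eps}\,dz_I$ in place of $dz_I$ in the
bracket.
\end{proof}

\begin{prop}\label{p:primitive}
The cycle $C$ has an integrable primitive.
\end{prop}
\begin{proof}
Apply Lemma~\ref{l:smooth} to $T=C$. If $\omega$ is closed, so is
$R_1\omega$, and therefore $\int_M b_1\ww\omega=0$ by~\eqref{e:C}. By
Stokes's theorem and Poincar\'e duality, $b_1=d\theta_1$ for a smooth
one-form $\theta_1$. The one-forms $a_\eps$ satisfy
$$
\|a_\eps\|_1=\sup_{\|\eta\|_\infty\leq 1}\int_M a_\eps\ww\eta
=\sup_{\|\eta\|_\infty\leq 1}C(A_\eps\eta)\leq K\ .
$$
By Fubini's theorem, the integral in
$$
\theta=\theta_1-\int_0^1a_\eps\,d\eps
$$
converges absolutely almost everywhere and defines an integrable Borel form.
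We put $\theta=0$ at the remaining points. Since $C(dA_\eps\omega)=0$,
formula~\eqref{e:homotopy} gives
$$
\int_M\theta\ww d\omega=C(R_1\omega)-\int_0^1C(A_\eps d\omega)\,d\eps
=C(\omega)\ .\qedhere
$$
\end{proof}

From ergodic theory we quote the mean ergodic theorem.

\begin{thm}[{\cite[Chapter VIII]{DS}}]\label{t:ergodic}
If a smooth flow $\phi_t$ on $M$ preserves a volume form $\mu$, and
$f\in L^1(M)$, then the averages $\frac1t\int_0^tf\circ\phi_s\,ds$ converge
in $L^1(M)$ as $t\to\infty$. Their limit $\tilde f$ satisfies
$\int_M\tilde f\mu=\int_Mf\mu$.
\end{thm}

\section{Linking numbers between flows and measured foliations}
\label{s:measures}

From now on $b_1(M)=0$. Let $X$ be a vector field whose flow $\phi_t$
preserves a volume form $\mu$. The form $i_X\mu$ is closed and
$b_{n-1}(M)=0$, so $i_X\mu=d\alpha$ for some $\alpha$. The Hopf-type integral
of $X$ and $(\FF,\nu)$ is
$$
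H(X,\FF,\nu)=C(\alpha)\ .
$$
By~\eqref{e:C} it does not depend on $\alpha$. Norms of functions in $L^1(M)$
are taken with respect to $\mu$, which is comparable to $dx$.

Fix any integrable primitive $\theta$ of $C$. The linking number of a
piecewise differentiable loop $\gamma$ with $(\FF,\nu)$ is
\begin{equation}\label{e:lk}
\lk(\gamma,\FF,\nu)=\int_\gamma\theta\ ,
\end{equation}
provided this integral converges absolutely. For smooth $\theta$ it is the
flux of $\nu$ through a chain spanning $\gamma$. Its geometric meaning in
general is the subject of section~\ref{s:duals}.

\begin{defn}[cf.~\cite{KV}]\label{d:sps}
A {\em system of short paths} assigns to each $(p,q)\in M\times M$ a
piecewise differentiable path $\sigma(p,q)$ from $p$ to $q$, in such a way
that
\begin{enumerate}
\item $\sigma(p,q)$ is continuous in $(p,q)$ almost everywhere, and
\item for large $t$ the function $x\mapsto\int_{\sigma(\phi_t(x),x)}\theta$
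is defined almost everywhere and integrable, and its $L^1$-norm is $o(t)$ as
$t\to\infty$.
\end{enumerate}
\end{defn}

\begin{rem}\label{r:KV}
In~\cite[\S 4]{KV} both the linking numbers and the condition on short paths
are computed with the form $\theta_L(y)=C(L(\cdot,y))$, where $L$ is the
linking form of the Green's operator. This is an integrable primitive, by
\cite[Proposition~1]{KV} and Fubini's theorem. So the choice
$\theta=\theta_L$ turns the statements of this section into those
of~\cite{KV}. Our proofs make no use of $\theta_L$.
\end{rem}

For $o,x\in M$ choose a minimal geodesic $[o,x]$ from $o$ to $x$. We recall
from~\cite{Cha} that the cut locus of each point $o$ is a closed null set,
and that $[o,x]$ is unique and depends smoothly on $(o,x)$ as long as $x$ is
not in the cut locus of $o$. We also recall Liouville's theorem: the geodesic
flow $G_s$ on $TM$ preserves the measure $dv\,do$, where $dv$ is Lebesgue
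measure on $T_oM$.

\begin{lem}\label{l:segment}
Every Borel function $\Theta\colon M\to[0,\infty]$ satisfies
$$
\int_M\int_M\Big(\int_{[o,x]}\Theta\,d\ell\Big)\,dx\,do
\leq K\int_M\Theta\,dx\ .
$$
\end{lem}
\begin{proof}
Let $D$ be the diameter of $M$, and let $\pi\colon E\to M$ be the bundle of
tangent vectors of length at most $D$. The geodesic $[o,x]$ has the form
$s\mapsto\pi(G_sv)$, $0\leq s\leq 1$, with $v\in E_o$ and $x=\exp_o(v)$. As
$E$ is compact, the Jacobians of the maps $\exp_o|_{E_o}$ have a common upper
bound $J$. Changing variables from $x$ to $v$, we see that the left hand side
is at most
$$
DJ\int_0^1\Big(\int_M\int_{E_o}\Theta(\pi(G_sv))\,dv\,do\Big)\,ds\ .
$$
The flow $G_s$ preserves $E$ and $dv\,do$, so the expression in parentheses
is independent of $s$. At $s=0$ it equals $\int_M\Theta\,dx$ times the volume
of a Euclidean $n$-ball of radius $D$.
\end{proof}

Let $\sigma_o(p,q)$ be the path which runs backwards along $[o,p]$ and then
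forwards along $[o,q]$.

\begin{thm}\label{t:sps}
For almost every $o\in M$, the paths $\sigma_o(p,q)$ form a system of short
paths for all divergence-free vector fields at once.
\end{thm}
\begin{proof}
Continuity holds wherever $p$ and $q$ are outside the cut locus of $o$.
Lemma~\ref{l:segment} with $\Theta=|\theta|$ shows that, for almost every
$o$, the function
$$
h(x)=\int_{[o,x]}\theta
$$
is defined almost everywhere and integrable. This condition on $o$ does not
involve $X$. Now
\begin{equation}\label{e:coboundary}
\int_{\sigma_o(\phi_t(x),x)}\theta=h(x)-h(\phi_t(x))\ ,
\end{equation}
and since $\phi_t$ preserves $\mu$, this function has $L^1$-norm at most
$2\|h\|_{L^1}$ for every $t$.
\end{proof}

Given any system of short paths, let $\gamma(x,t)$ be the loop which follows
the flow from $x$ to $\phi_t(x)$ and returns along $\sigma(\phi_t(x),x)$. For
the system $\sigma_o$ we write $\gamma_o(x,t)$.

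\begin{prop}\label{p:limit}
As $t\to\infty$, the functions $x\mapsto\frac1t\lk(\gamma(x,t),\FF,\nu)$
converge in $L^1(M)$. Their limit $\lk(x,\FF,\nu)$ is the time average
$\tilde f$ of $f=\theta(X)$, and so is the same for all systems of short
paths.
\end{prop}
\begin{proof}
The function $f$ is integrable, and
\begin{equation}\label{e:split}
\lk(\gamma(x,t),\FF,\nu)=\int_0^tf(\phi_s(x))\,ds
+\int_{\sigma(\phi_t(x),x)}\theta\ .
\end{equation}
The first integral converges absolutely for almost all $x$, by Fubini's
theorem and the invariance of $\mu$. After division by $t$, it tends to
$\tilde f$ in $L^1$ by Theorem~\ref{t:ergodic}, while the second tends to zero
by Definition~\ref{d:sps}.
\end{proof}

The average asymptotic linking number is
$$
\lk(X,\FF,\nu)=\int_M\lk(x,\FF,\nu)\,\mu\ ,
$$
and we arrive at the main theorem of~\cite{KV}.

\begin{thm}[Kotschick--Vogel]\label{t:main}
On a closed connected oriented manifold $M$ with $b_1(M)=0$, consider a
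divergence-free vector field $X$ and an oriented foliation $\FF$ of
codimension two, with an invariant transverse measure $\nu$ such that
$C(\FF,\nu)$ is null-homologous. Then $\lk(X,\FF,\nu)$ exists, is independent
of the system of short paths, and satisfies
$$
\lk(X,\FF,\nu)=H(X,\FF,\nu)\ .
$$
\end{thm}
\begin{proof}
Existence and independence follow from Proposition~\ref{p:primitive},
Theorem~\ref{t:sps} and Proposition~\ref{p:limit}. Contracting
$\theta\ww\mu=0$ with $X$ gives $\theta(X)\mu=\theta\ww i_X\mu$. Hence, by
Theorem~\ref{t:ergodic} and~\eqref{e:primitive},
$$
\lk(X,\FF,\nu)=\int_M\theta(X)\,\mu=\int_M\theta\ww d\alpha=C(\alpha)\ .
\qedhere
$$
\end{proof}

\begin{rem}
For the paths $\sigma_o$ of Theorem~\ref{t:sps}, the
function~\eqref{e:coboundary} has integral zero. By~\eqref{e:split} the
formula for the average then holds before passing to the limit:
$$
\int_M\lk(\gamma_o(x,t),\FF,\nu)\,\mu=t\,H(X,\FF,\nu)
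\qquad\text{for every }t>0\ .
$$
\end{rem}

\begin{rem}\label{r:currents}
The foliation entered only through~\eqref{e:C}, so the theorem holds for every
null-homologous $(n-2)$-current of finite mass. This includes the
null-homologous submanifolds of~\cite[\S 3]{KV}, signed transverse measures of
finite total variation, and the singular foliations defined by exact
two-forms which are needed for the Godbillon-Vey invariants
in~\cite[\S 5]{KV}.
\end{rem}

Since any primitive may be used, one can sometimes compute by inspection.

\begin{ex}
Suppose that $0$ is a regular value of a smooth map $F\colon M\to\C$, and let
$C$ be integration over $N=F^{-1}(0)$, suitably oriented. The form
$\theta=\frac1{2\pi}\,d\arg F$, extended by zero on $N$, is integrable, and
Stokes's theorem on the complement of a thin tube around $N$ shows that it is
a primitive. Take $M=S^3\times S^3\subset\C^2\times\C^2$, the Hermitian
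product $F(z,w)=\langle z,w\rangle$, and the flow $(e^{iat}z,e^{ibt}w)$. Then
$\theta(X)=(a-b)/2\pi$ away from $N$. As $M$ has volume $4\pi^4$, we recover
the average linking number $2(a-b)\pi^3$ found in~\cite[\S 3]{KV} by counting
intersections.
\end{ex}

\section{Line integrals as linking numbers}\label{s:duals}

In~\cite{KV} the linking number of a loop $\gamma$ is first introduced as the
value of $C$ on a primitive of a Poincar\'e dual of $\gamma$. If $\gamma$
meets the support of $C$, this value can depend on the dual form, which must
therefore be concentrated on $\gamma$. We now check that doing so leads
to~\eqref{e:lk}, whichever $\theta$ was chosen.

Let $\gamma$ be a piecewise smooth loop. Lemma~\ref{l:smooth}, applied to
integration over $\gamma$, gives smooth $(n-1)$-forms $\eta_\eps$ with
\begin{equation}\label{e:dual}
\int_M\beta\ww\eta_\eps=\int_\gamma R_\eps\beta
\qquad\text{for all }\beta\in\Omega^1(M)\ .
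\end{equation}
The support of $\eta_\eps$ lies within distance $K\eps$ of $\gamma$. For
closed $\beta$, the right hand side equals $\int_\gamma\beta$
by~\eqref{e:homotopy}. Thus $\eta_\eps$ is closed and Poincar\'e dual to
$\gamma$. Write $\eta_\eps=d\alpha_\eps$ and put
$$
\lk_\eps(\gamma)=C(\alpha_\eps)\ .
$$
This number depends neither on the choice of $\alpha_\eps$ nor on $\theta$.

\begin{prop}\label{p:duals}
Let $\theta$ be any integrable primitive of $C$, and let $t>0$. Then
$$
\lim_{\eps\to 0}\lk_\eps(\gamma_o(x,t))=\int_{\gamma_o(x,t)}\theta
$$
in $L^1(M\times M)$, as functions of $(o,x)$. Moreover, the function
$\lk(x,\FF,\nu)\in L^1(M)$ does not depend on $\theta$.
\end{prop}
\begin{proof}
For fixed $\eps>0$, formula~\eqref{e:convolution} shows that
$\|R_\eps\beta\|_\infty$ is bounded by a multiple of $\|\beta\|_1$. So
$R_\eps\theta$ is a continuous form, and~\eqref{e:dual} extends by density to
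$\beta=\theta$. Together with~\eqref{e:primitive} this gives
$\lk_\eps(\gamma)=\int_\gamma R_\eps\theta$.

The operators $R_\eps$ are averages of pull-backs by the diffeomorphisms
$r\circ j_u$, $u\in B$, so they are uniformly bounded for $\|\cdot\|_1$. They
converge to the identity on smooth forms, and therefore
$\|R_\eps\theta-\theta\|_1\to 0$. On the other hand, Lemma~\ref{l:segment} and
the invariance of $\mu$, applied to the three pieces of $\gamma_o(x,t)$, give
\begin{equation}\label{e:loops}
\int_M\int_M\Big(\int_{\gamma_o(x,t)}\Theta\,d\ell\Big)\,\mu(x)\,do
\leq K(1+t)\int_M\Theta\,dx
\end{equation}
for every Borel function $\Theta\geq 0$. Taking
$\Theta=|R_\eps\theta-\theta|$ proves the first claim.

It follows that, for almost every $o$, two given primitives have the same
integral over $\gamma_o(x,t)$ for all integers $t>0$ and almost all $x$.
Choose such an $o$ for which Theorem~\ref{t:sps} also holds for both
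primitives. Dividing by $t$ and applying Proposition~\ref{p:limit} proves the
second claim.
\end{proof}

\begin{rem}
Let $C$ be integration over a null-homologous closed oriented submanifold $N$
of codimension two. The reciprocal of the distance to $N$ is integrable on
$M$, but not along any nonconstant path which meets $N$. By~\eqref{e:loops},
the loop $\gamma_o(x,t)$ therefore misses $N$ for almost all $(o,x)$. For
small $\eps$ the support of $\eta_\eps$ misses $N$ too, and then
$\lk_\eps=\int_N\alpha_\eps$ is the usual integral formula for the linking
number of two disjoint cycles, cf.~\cite[\S 17]{BT}. So in this
case~\eqref{e:lk} is, for almost all of these loops, the classical linking
number.
\end{rem}

\end{document}
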